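\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\conv}{conv}
\newcommand{\T}{\mathscr{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Correcting an estimator of a multivariate distribution function:\\ least squares is stable in two dimensions but not in three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimators of a joint distribution function often assign negative mass to some rectangles. We study their correction by least squares projection onto the distribution functions over a grid with at most $N$ points per axis. In one dimension this is isotonic regression, which never increases the uniform error. In two dimensions, we prove that the projection increases the uniform error by a factor of order at most $\log^2N$, for every initial estimator and every true distribution, and that a factor $\log N$ can occur. A similar inequality holds in a multiscale norm. In three or more dimensions these guarantees fail: the projection can turn a uniform error of order $N^{-1/2}$ into an error of order one. The same dichotomy holds under independent Gaussian noise, where the projection is the entirely monotone least squares estimator. Up to logarithms, this estimator is known to converge in mean square at the cube-root rate in every dimension. In two dimensions it satisfies a pointwise oracle inequality at every distribution function. In three dimensions, we construct lattice designs and bounded densities for which its pointwise risk is at least $n^{-4/13}$ up to logarithms, although a different projection attains $n^{-1/3}$.
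\end{abstract}

\section{Introduction}

\subsection{Background}

A joint distribution function must often be estimated from censored, incomplete or confounded data. The available estimators may be accurate at every point and yet correspond to no distribution. For example, the bivariate survival estimator of Dabrowska (1988) places negative mass on many points (Pruitt, 1991). Augmented inverse probability weighted estimators can have the same defect. Such an estimate gives negative probabilities to some events, and one cannot simulate from it.

Westling, van der Laan and Carone (2020) studied a simple remedy for component-wise monotone parameters, namely least squares projection over a grid. They showed that it never increases the uniform error, and gave conditions under which it leaves the limit distribution unchanged. Their results settle the case of a univariate distribution function. In dimension $d\ge2$, however, a distribution function must also give nonnegative mass to every box, which component-wise monotonicity does not ensure.

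Projection onto the smaller class is equally natural, and is a nonnegative least squares problem. Applied to raw regression data, it is the entirely monotone least squares estimator of Fang, Guntuboyina and Sen (2021). They proved that its root mean squared error is of order $n^{-1/3}$, up to logarithms, in every dimension. Such average bounds do not say whether the fit can be trusted at a given point. The usual tools for that question are unavailable: the class is closed under neither maxima nor minima, and there is no min-max formula for the projection.

\subsection{Contribution and organization of the article}

We determine the dimensions in which the projection preserves pointwise accuracy.
\begin{enumerate}
\item For $d=2$, the projection increases the error by at most a polylogarithmic factor, both in the supremum norm and in a multiscale norm (Theorem~\ref{thm:two}). The result is deterministic and places no condition on the estimator or on the true distribution.
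\item For every $d\ge3$, the projection can increase the uniform error by a power of the grid size (Theorem~\ref{thm:three}).
\item We give statistical consequences in two special cases:
\begin{enumerate}
\item for an equicontinuous bivariate estimator, the corrected and initial estimators are asymptotically equivalent (Corollary~\ref{cor:equiv});
\item under independent noise, least squares attains the cube-root rate uniformly in the interior when $d=2$ (Theorem~\ref{thm:oracle}), but can miss it by a power of $n$ when $d=3$ (Theorem~\ref{thm:noise}).
\end{enumerate}
\end{enumerate}
The deterministic results are in Section~2 and their consequences are in Section~3. Proofs are given in the appendices.

\subsection{Related results and alternative procedures}

Isotonic regression is a contraction in supremum norm (Robertson, Wright and Dykstra, 1988). For $d=1$, Yang and Barber (2019) showed that it is also a contraction in a multiscale norm like that of D\"umbgen and Spokoiny (2001), and deduced uniform rates. Theorem~\ref{thm:two} is a bivariate counterpart of both facts. It is also in the spirit of the inequalities of Marshall (1970) and D\"umbgen, Rufibach and Wellner (2007). Chernozhukov, Fern\'andez-Val and Galichon (2009) and Chen et al.\ (2021) constructed error-reducing corrections for monotonicity, convexity and quasi-convexity. We show in Section~2.1 that no such correction exists for bivariate distribution functions.

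Published theory for least squares and likelihood estimators of multivariate distribution functions mostly concerns global losses. Besides Fang et al.\ (2021), see Gao and Wellner (2013) for interval censoring and H\"utter et al.\ (2020) for Monge matrices. Groeneboom (2013) raised the question of local rates in the bivariate current status model. Uniform rates for other constrained estimators are usually obtained by local perturbation (Groeneboom, Jongbloed and Wellner, 2001; Schmidt-Hieber and Zamolodtchikov, 2024; Peng, 2026). Our upper bound instead uses a maximum principle for the Lagrange multiplier. It was suggested by Frehse's (1973) regularity theorem for the biharmonic obstacle problem, although we use no result from that work.

\section{Main results}

\subsection{Definitions and statistical setup}

We identify a rectangular grid with $\T:=\prod_{j=1}^d\{1,\dots,N_j\}$. The actual grid points may be unequally spaced and may depend on the data. Set $N:=\max(N_1,\dots,N_d,3)$ and $L:=\log N$. The letters $c$ and $C$ denote positive constants that depend only on $d$ unless stated otherwise.

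We extend any $\theta:\T\to\mathbb R$ by zero to points with a nonpositive coordinate. Its \emph{mass function} is $m_\theta:=\Delta_1\cdots\Delta_d\theta$, where $\Delta_j$ is the backward difference in coordinate $j$. Thus $\theta(t)=\sum_{s\le t}m_\theta(s)$. The convex cone
\[
\Theta:=\{\theta: m_\theta\ge0\}
\]
consists of the distribution functions of finite measures on $\T$. Given an initial estimator $\theta_n:\T\to\mathbb R$ of $\theta_0\in\Theta$, the corrected estimator is
\[
\theta_n^*:=\argmin_{\theta\in\Theta}\sum_{t\in\T}[\theta(t)-\theta_n(t)]^2 .
\]
If $\theta_0$ has total mass at most one, we may divide $\theta_n^*$ by its total mass whenever this exceeds one. Doing so at most doubles the uniform error.

A \emph{box} is a product of integer intervals. We write $\|\cdot\|_2$ and $\ip\cdot\cdot$ for the unnormalized Euclidean norm and inner product. The supremum norm and the \emph{scan norm} are
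\[
\|h\|_\infty:=\max_{t\in\T}|h(t)|,\qquad
\|h\|_S:=\max_{\text{boxes }B\subseteq\T}\ |B|^{-1/2}\Big|\sum_{t\in B}h(t)\Big| .
\]

Some loss is unavoidable when $d\ge2$, whichever correction is used. On a $2\times2$ grid, let $\theta_n$ have mass $-2$ at $(2,2)$ and mass $10$ elsewhere. The mass at $(2,2)$ is a signed sum of four values. Any correction must therefore move one of these values by at least $1/2$ in the direction that increases the sum. Define $\theta_0$ by moving that value by one in the opposite direction, and the other three by one in the increasing direction. Then $\theta_0\in\Theta$, the initial error is $1$, and the corrected error is at least $3/2$.

\subsection{Properties of the projected estimator in two dimensions}

\begin{theorem}\label{thm:two}
Let $d=2$.
\begin{itemize}
\item[(i)] For every $\theta_n$ and every $\theta\in\Theta$, $\ \|\theta_n^*-\theta\|_\infty\le CL^2\,\|\theta_n-\theta\|_\infty$.
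\item[(ii)] For every $\theta_n$ and every $\theta\in\Theta$, $\ \|\theta_n^*-\theta\|_S\le CL^3\,\|\theta_n-\theta\|_S$.
\item[(iii)] If $N_1=N_2=2^p$, the factor in (i) cannot be replaced by a number smaller than $(p+1)/6$.
\end{itemize}
\end{theorem}

By part (i), any uniform rate of the initial estimator survives the correction up to logarithms. The true distribution may have atoms, singular parts or empty regions. Part (ii) is useful when the initial errors are large at single points but cancel over boxes. Both parts remain true, with the same proof, if any set of masses is left unconstrained. They therefore cover entirely monotone functions, for which the mass at $(1,1)$ is free. They also cover supermodular arrays, for which the masses in the first row and column are free.

We prove the upper bounds through two lemmas. The multiplier of the constraint at $(x,y)$ is
\[
\lambda(x,y):=\sum_{i\ge x,\ j\ge y}[\theta_n^*(i,j)-\theta_n(i,j)] .
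\]
In Appendix~A we extend it by reflection to a nonnegative function on $\{0,\dots,M_1\}\times\{0,\dots,M_2\}$ that vanishes on the boundary, where $M_j:=2N_j+1$. For a function $f$ of one variable and an interval $W$, let $\conv_Wf$ be the greatest convex minorant of $f$ on $W$, and set $\gap_Wf:=f-\conv_Wf$. The first lemma shows that these gaps change slowly from one row of $\lambda$ to another.

\begin{lemma}\label{lem:walk}
Let $\theta\in\Theta$ and $e:=\theta_n-\theta$. Let $f_i:=\lambda(\cdot,y_i)$ for $i=0,1$, and let $k:=|y_0-y_1|$. If $b\in W$ is within distance $\rho$ of an endpoint of $W$, then
\[
|\gap_Wf_0(b)-\gap_Wf_1(b)|\le C\min\big\{L\rho k\,\|e\|_\infty,\ L^3(\rho k)^{1/2}\|e\|_S\big\}.
\]
\end{lemma}

The second lemma shows that a nonnegative function vanishing at both ends can be recovered stably from its gaps.

\begin{lemma}\label{lem:hull}
Let $f_0,f_1\ge0$ on $\{0,\dots,M\}$ vanish at $0$ and $M$, and set $h:=f_1-f_0$. Let $\eta$ be nondecreasing. Suppose that $|\gap_Wf_0(b)-\gap_Wf_1(b)|\le\eta(\rho)$ whenever $b\in W$ is within distance $\rho$ of an endpoint of $W$. Then, for $0\le b<b+r\le M$,
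\[
|h(b+r)-h(b)|\le10\sum_{j\ge0:\ 2^jr\le M}2^{-j}\,\eta(10\cdot2^jr).
\]
\end{lemma}

The proofs of both lemmas and of Theorem~\ref{thm:two} are in Appendix~A.

\subsection{Three or more dimensions}

\begin{theorem}\label{thm:three}
Let $d\ge3$ and $\T=\{1,\dots,N\}^d$ with $N$ sufficiently large. There exist $\theta_0\in\Theta$ of total mass one and a function $\theta_n$ such that
\[
\|\theta_n-\theta_0\|_\infty\le CN^{-1/2}\qquad\text{and}\qquad\|\theta_n^*-\theta_0\|_\infty\ge1/40 .
\]
\end{theorem}

The construction, given in Appendix~B, is built around a line parallel to the first axis. In successive layers perpendicular to this line, $\theta_0$ leaves two opposite quadrants empty in turn. An empty quadrant bounds the increment of the fit along the line from below by its increments at many other points. Opposite quadrants give bounds of the same sign, and because they alternate, the bounds accumulate. The line has few points, so least squares prefers a large error there to a small error elsewhere. In two dimensions a line has only two sides, and they give bounds of opposite sign.

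A remedy is available in every dimension. By the triangle inequality, a nearest element of $\Theta$ in either $\|\cdot\|_\infty$ or $\|\cdot\|_S$ at most doubles the error in that norm. Both can be computed by linear programming. We write $\theta_n^S$ for a minimizer of $\|\theta-\theta_n\|_S$ over $\Theta$.

\section{Refined results under additional structure}

\subsection{Special case I: equicontinuous estimators}

Suppose that $\theta_0$ and $\theta_n$ are defined on $[0,1]^2$ and vanish on the coordinate axes. Let the grid lie in $[0,1]^2$ and have at most $N=N(n)$ points per axis. Let $\omega_n$ be the modulus of continuity of $\theta_n-\theta_0$ with respect to the maximum norm on $[0,1]^2$. For a sequence $r_n\to\infty$, consider the following conditions:
\begin{description}
\item[(A)] $r_n\,\omega_n(r_n^{-1/2})\log^2N\to0$ in probability;
\item[(B)] for some $K_0>0$, $\theta_0$ gives every rectangle a mass of at least $K_0$ times its area.
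\end{description}

\begin{corollary}\label{cor:equiv}
If (A) and (B) hold, then $\|\theta_n^*-\theta_n\|_\infty=o_P(r_n^{-1})$.
\end{corollary}

The proof is in Appendix~C. Limit distributions at rate $r_n$ are thus unchanged by the correction. As in Westling et al.\ (2020), condition (A) involves only shrinking neighborhoods, and does not require a tight limit process.

For an illustration, consider the G-computed distribution function $\theta_0(t)=E[Q_t(W)]$ of a bivariate outcome $Y\in[0,1]^2$. Here $Q_t(w):=P(Y\le t\mid A=1,W=w)$ for a binary exposure $A$ and covariates $W$. Assume that the propensity score $\pi(W)$ is bounded away from zero, and that the conditional density of $Y$ is bounded away from zero and infinity. Suppose that $\theta_n$ is asymptotically linear with influence function
\[
\frac{A}{\pi(W)}\,[I(Y\le t)-Q_t(W)]+Q_t(W)-\theta_0(t)
\]
and uniform remainder $o_P(n^{-1/2}/\log^2n)$. These functions are bounded and have polynomial bracketing numbers, and their increments have variance $O(\|t-s\|)$. Lemma 3.4.2 of van der Vaart and Wellner (1996) then bounds the modulus of their empirical process at distance $n^{-1/4}$ by $O_P(n^{-1/8}\log^{1/2}n)$. Hence Corollary~\ref{cor:equiv} applies with $r_n=n^{1/2}$ on any grid of polynomial size.

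\subsection{Special case II: independent errors}

Suppose now that
\begin{equation}\label{eq:model}
\theta_n(t)=\theta_0(t)+\sigma\xi(t),\qquad t\in\T,
\end{equation}
where the $\xi(t)$ are independent standard normal variables, and set $n:=|\T|/\sigma^2$. In a regression with unit error variance and $q$ observations at each grid point, $\theta_n$ is the array of cell means, $\sigma=q^{-1/2}$, and $n$ is the sample size. In that case $\theta_n^*$ is the least squares estimator based on the raw data.

Let $\Gamma(t,A)$ be the largest mass that $\theta_0$ gives to a box containing $t$ and having at most $A$ points, with $\Gamma(t,A):=0$ for $A<1$. The best balance of local bias and noise at $t$ is
\[
\mathcal E(t):=\inf_{0<A\le|\T|}\big\{\Gamma(t,A)+\sigma A^{-1/2}\big\}.
\]
We say that $\theta_0$ has \emph{density at most one} if $m_{\theta_0}\le1/|\T|$. If so, and $n\ge1$, the choice $A=|\T|n^{-1/3}$ gives $\mathcal E(t)\le2n^{-1/3}$. To stay away from the upper boundary, we fix $\delta\in(0,1)$ and let $\T_\delta:=\{t\in\T:t_j\le(1-\delta)N_j\text{ for all }j\}$.

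\begin{theorem}\label{thm:oracle}
Under \eqref{eq:model}, the following hold for every $\theta_0\in\Theta$, with $C$ depending only on $d$ and $\delta$.
\begin{itemize}
\item[(i)] If $d=2$, then $E\max_{t\in\T_\delta}|\theta_n^*(t)-\theta_0(t)|/\mathcal E(t)\le CL^5$.
\item[(ii)] For every $d$, $\ E\max_{t\in\T_\delta}|\theta_n^S(t)-\theta_0(t)|/\mathcal E(t)\le CL^d$.
\end{itemize}
\end{theorem}

The proof is in Appendix~C. The initial error in Theorem~\ref{thm:three} was chosen adversarially, so one might still hope that part (i) extends to $d=3$. The next result shows that it does not.

\begin{theorem}\label{thm:noise}
Let $d=3$. Along a sequence $n\to\infty$, there are grids $\T$ with $n/|\T|$ observations of unit error variance at each point, functions $\theta_0\in\Theta$ with density at most one, and points $t\in\T_{1/4}$ such that
\[
E|\theta_n^*(t)-\theta_0(t)|\ge c\,n^{-4/13}(\log n)^{-2},
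\qquad\text{whereas}\qquad
E|\theta_n^S(t)-\theta_0(t)|\le C\,n^{-1/3}(\log n)^3 .
\]
\end{theorem}

Thus the dimension-free mean square rate of least squares does not carry over to its worst-case pointwise risk. Since $\theta_n^S$ does attain that rate, the loss is due to the method. The proof is in Appendix~D. It applies unchanged if the total mass is constrained to be at most one, or if the mass at the lowest corner is left free as in Fang et al.\ (2021).

\section{Discussion}

Least squares correction of a distribution function never increases the uniform error in one dimension. It increases it by at most a polylogarithmic factor in two, and can increase it polynomially in three or more. When pointwise accuracy matters and $d\ge3$, projection in the supremum or scan norm has guarantees that least squares lacks.

Several questions remain open. For $d=2$, the worst-case factor in supremum norm lies between $\log N$ and $\log^2N$. We do not claim that the exponents in Theorems~\ref{thm:three} and~\ref{thm:noise} are sharp. Theorem~\ref{thm:noise} is a worst-case statement: its design has unequal sides and replicated observations, and its density depends on $n$ and vanishes on much of the domain. It does not determine the pointwise rate at a fixed, smooth, positive density. It would also be of interest to know whether the highly adaptive lasso (Benkeser and van der Laan, 2016), which uses the same basis functions, has a similar weakness.

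\appendix

\section{Proof of Theorem~\ref{thm:two}}

Fix $\theta\in\Theta$ and write $e:=\theta_n-\theta$, $v:=\theta_n^*-\theta$ and $w:=v-e$. Define $\lambda$ as in Section~2.2 for $1\le x\le N_1+1$ and $1\le y\le N_2+1$. At a grid point, $2\lambda$ is the derivative of the least squares criterion with respect to the mass there. Hence $\lambda\ge0$. Where $\lambda>0$ we have $m_{\theta_n^*}=0$, and so $m_v\le0$.

Extend $\lambda$ by $\lambda(1-x,y)=\lambda(x,y)=\lambda(x,1-y)$, and extend $e$, $v$ and $w$ to be odd in each coordinate. The mixed backward difference $m_v$ then has the same symmetry as $\lambda$. Neither norm of $e$ changes, because the sum of an odd function over an interval equals, up to sign, its sum over an interval of positive integers that is no longer. After a shift of indices, $\lambda$ is defined on $\{0,\dots,M_1\}\times\{0,\dots,M_2\}$ and has the following properties:
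\begin{description}
\item[(P1)] $\lambda\ge0$, and $\lambda=0$ on the boundary;
\item[(P2)] $w(i,j)=\lambda(i+1,j+1)-\lambda(i,j+1)-\lambda(i+1,j)+\lambda(i,j)$;
\item[(P3)] $m_v(x,y)\le0$ whenever $\lambda(x,y)>0$.
\end{description}
The upper bounds use nothing else.

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:walk}]
By symmetry it is enough to bound $\gap_Wf_0(b)-\gap_Wf_1(b)$ from above. We may assume that $k\ge1$ and $\gap_Wf_0(b)>0$.

For $a<b<c$, let $G$ be the tent function supported on $[a,c]$ with peak $G(b)=(b-a)(c-b)/(c-a)$. Set $\kappa(i):=G(i+1)-G(i)$ and
\[
D(y):=\sum_i\kappa(i)[\lambda(i+1,y)-\lambda(i,y)]
=\lambda(b,y)-\frac{c-b}{c-a}\lambda(a,y)-\frac{b-a}{c-a}\lambda(c,y).
\]
If $a=b$ or $c=b$, we take $G$, $\kappa$ and $D$ to be zero. The gap of row $y$ at $b$ is the maximum of $D(y)$ over $a\le b\le c$ in $W$. Also, $G(b)\le\min(b-a,c-b)\le\rho$.

\emph{Step 1: a submartingale.} Let $(a_{-1},c_{-1})$ attain the gap in row $y_0$. Let $Y_t$ be a simple random walk started at $y_0$, and let $\tau$ be its hitting time of $\{y_1,0,M_2\}$. For $0\le t\le\tau$, shrink the interval to the nearest zeros in the current row:
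\[
a_t:=\max\big(\{a_{t-1}\}\cup\{x\le b:\lambda(x,Y_t)=0\}\big),\qquad
c_t:=\min\big(\{c_{t-1}\}\cup\{x\ge b:\lambda(x,Y_t)=0\}\big).
\]
Write $G_t$, $\kappa_t$ and $D_t$ for the corresponding objects. We claim that
\begin{equation}\label{eq:shrink}
D_t(Y_t)\ge D_{t-1}(Y_t).
\end{equation}
If $\lambda(b,Y_t)=0$, the left side is zero and the right side is nonpositive. Otherwise, an endpoint that moves lands on a zero of the row, and the weight of an endpoint that stays does not increase. The claim then follows from (P1).

Define $Z(i,y)$ by $Z(i,y_1)=0$ and $Z(i,y+1)-Z(i,y)=e(i,y)$, and let $Q_t(y):=D_t(y)+\ip{\kappa_t}{Z(\cdot,y)}$. By (P2), $Q_t(y+1)-Q_t(y)=\ip{\kappa_t}{v(\cdot,y)}$. Summation by parts gives
\[
Q_t(y+1)-2Q_t(y)+Q_t(y-1)=-\sum_xG_t(x)\,m_v(x,y).
\]
For $t<\tau$ and $y=Y_t$, this is nonnegative by (P3), since $\lambda(x,Y_t)>0$ for $a_t<x<c_t$. Together with \eqref{eq:shrink}, this shows that
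\[
Q_t(Y_t)+\sum_{s=1}^t\ip{\kappa_{s-1}-\kappa_s}{Z(\cdot,Y_s)},
\]
stopped at $\tau$, is a submartingale. It is bounded because $\kappa_t$ changes at most $M_1$ times.

If $Y_\tau=y_1$, then $Q_\tau(Y_\tau)=D_\tau(y_1)\le\gap_Wf_1(b)$. Otherwise $Y_\tau$ is a boundary row, so $\kappa_\tau=0$ and the same bound holds. Moreover, $D_0(y_0)\ge\gap_Wf_0(b)$ by \eqref{eq:shrink}. Optional stopping now yields
\begin{equation}\label{eq:key}
\gap_Wf_0(b)-\gap_Wf_1(b)\le-\ip{\kappa_0}{Z(\cdot,y_0)}+E\sum_{s=1}^\tau\ip{\kappa_{s-1}-\kappa_s}{Z(\cdot,Y_s)} .
\end{equation}

\emph{Step 2: the supremum norm.} Replacing $c$ by $c-1$ lowers $G$ by a tent of height $(b-a)/(c-a)$, and so changes $\kappa$ by twice this amount in $\ell_1$ norm. The analogous statement holds for $a$. Suppose that $b$ is within $\rho$ of the left endpoint of $W$; the other case is symmetric. Then $a$ makes at most $\rho$ unit moves, each costing at most $2$. A unit move of $c$ costs at most $2\rho/(c-b)$. Hence $\sum_s\|\kappa_{s-1}-\kappa_s\|_1\le C\rho L$ on every path.

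Next, $|Z(i,y)|\le|y-y_1|\,\|e\|_\infty$, and $|Y_{t\wedge\tau}-y_1|$ is a bounded martingale with mean $k$. The expectation in \eqref{eq:key} is therefore at most
\[
\|e\|_\infty\,E\Big[|Y_\tau-y_1|\sum_{s=1}^\tau\|\kappa_{s-1}-\kappa_s\|_1\Big]\le CL\rho k\,\|e\|_\infty .
\]
The first term in \eqref{eq:key} is at most $2\rho k\|e\|_\infty$. This proves the first bound.

\emph{Step 3: sums over staircases.} Consider a set $\{(i,j):j\in J,\ 1\le b-i\le\ell(j)\}$, where $J$ is an interval of at most $H$ rows and $\ell\le r$ is monotone. We claim that the sum of $e$ over this set is at most $CL(rH)^{1/2}\|e\|_S$ in absolute value.

Add rows on which $\ell=0$, keeping $\ell$ monotone, so that $|J|=2^p\le2H$. For each dyadic subinterval $I$ of $J$ with parent $I'$, form the box
\[
\{(i,j):\ j\in I,\ \min\nolimits_{I'}\ell<b-i\le\min\nolimits_I\ell\},
\]
with lower limit zero when $I=J$. These boxes partition the set. At depth $q$ there are $2^q$ of them, of height $2^{p-q}$ and of total width at most $r$. By the Cauchy--Schwarz inequality, the square roots of their sizes sum to at most $(2^pr)^{1/2}$. Summing over $q$ proves the claim.

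Now let $j\mapsto t(j)$ be any monotone map from such an interval $J$ to $\{0,\dots,\tau\}$. On $a_t\le i<b$, the value of $\kappa_t(i)$ is
\[
\frac{G_t(b)}{b-a_t}=\sum_{r\ge1}\frac1{r(r+1)}\int_0^{\min(\rho,r)}I\{b-a_t\le r,\ G_t(b)>z\}\,dz .
\]
Both $b-a_t$ and $G_t(b)$ are nonincreasing in $t$. For fixed $r$ and $z$, the indicator thus selects an interval of rows $j$, on which the cells $a_{t(j)}\le i<b$ form a staircase of width at most $r$. The cells to the right of $b$ are treated in the same way. Since $\sum_r\min(\rho,r)r^{-3/2}\le C\rho^{1/2}$, we obtain
\begin{equation}\label{eq:stair}
\Big|\sum_{j\in J}\ip{\kappa_{t(j)}}{e(\cdot,j)}\Big|\le CL(\rho H)^{1/2}\|e\|_S .
\end{equation}

\emph{Step 4: the scan norm.} The first term in \eqref{eq:key} is bounded by \eqref{eq:stair} with $H=k$. For the second, note that $\kappa_t$ changes only when the walk reaches a new maximum or minimum. Group these record times into maximal runs of records of the same type. Let $R$ be the number of runs, and let $H:=\max_{t\le\tau}|Y_t-y_1|$.

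Within a run, the heights $Y_s$ are monotone and lie on one side of $y_1$. Write each $Z(\cdot,Y_s)$ as a sum over the rows between $y_1$ and $Y_s$. A given row $j$ then appears for an initial or a final segment of the run. Its coefficient telescopes to $\pm(\kappa_{t(j)}-\kappa_{t'(j)})$, where $t$ and $t'$ are monotone in $j$. By \eqref{eq:stair}, each run contributes at most $CL(\rho H)^{1/2}\|e\|_S$.

Consider the unstopped walk at a record time when its range has length $r$. Whatever the past, the next record is of the other type with probability $1/(r+2)$. Thus $R-1$ is bounded by a sum of independent Bernoulli variables with these means, over $r\le M_2$, and $ER^2\le CL^2$. The maximal inequality gives $P(H\ge x)\le k/x$, so $EH\le CkL$. Therefore $E[RH^{1/2}]\le CL^{3/2}k^{1/2}$, which proves the second bound.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:hull}]
Let $s(r)$ be the largest slope $[h(x')-h(x)]/(x'-x)$ over pairs with $x'-x\ge r$, and set $s(r):=0$ for $r>M$. Then $s\ge0$, because $h(0)=h(M)$. Fix $b$ and $b':=b+r$, and let $\epsilon:=\eta(5r)$. We will show that
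\begin{equation}\label{eq:rec}
h(b')-h(b)\le r\,s(2r)+10\epsilon .
\end{equation}
Applied to all lengths in $[r,2r)$, this gives $s(r)\le s(2r)+10\eta(10r)/r$. The lemma follows by iterating, and then exchanging $f_0$ and $f_1$.

Let $U=[u,u']:=[b-2r,b'+2r]\cap[0,M]$. Set $R_i:=\conv_{[u,M]}f_i$ and $S_i:=\conv_{[0,u']}f_i$. Since $f_i$ is nonnegative and vanishes at both ends, $R_i$ is nonincreasing and $S_i$ is nondecreasing. By hypothesis, $R_1-R_0$ and $S_1-S_0$ are both within $\epsilon$ of $h$ on $U$. Let $x_0$ be the last point of $U$ at which $R_0=f_0$, and let $x_1$ be the first point of $U$ at which $S_1=f_1$. We bound $h(x')-h(x)$ for $b\le x<x'\le b'$ in three cases.

(a) Suppose that $x\ge x_0$. Then $x_0<u'$. Since $R_0(M)=f_0(M)$, it follows that $u'=b'+2r<M$. So $R_0$ is affine from $x_0$ up to its next contact point $c>b'+2r$, and $R_1-R_0$ is convex there. This function is at most $h(c)$ at $c$, and at least $h(x)-\epsilon$ at $x$. Hence
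\[
h(x')-h(x)\le2\epsilon+\frac{x'-x}{c-x}\,[h(c)-h(x)+\epsilon]\le(x'-x)\,s(2r)+3\epsilon .
\]

(b) Suppose that $x'\le x_1$. Then $S_1$ is affine from a contact point $a<b-2r$ up to $x_1$. The function $S_1-S_0$ is concave there, is at least $h(a)$ at $a$, and is at most $h(x')+\epsilon$ at $x'$. This gives the same bound as in (a).

(c) Suppose that $x_1\le x<x'\le x_0$, and let $V:=[x_1,x_0]$. On $V$, the function $f_0$ is smallest at $x_0$ and $f_1$ is smallest at $x_1$. So $\conv_Vf_1-\conv_Vf_0$ is nondecreasing. It is within $\epsilon$ of $h$ on $V$ and equals $h$ at both endpoints. Therefore
\[
h(x')-h(x)\le2\epsilon+[f_1(x_0)-f_1(x_1)]+[f_0(x_1)-f_0(x_0)] .
\]
For $W:=[x_1,M]\subseteq[u,M]$ we have $\gap_Wf_0(x_0)=0$. Thus $f_1(x_0)\le\conv_Wf_1(x_0)+\epsilon\le f_1(x_1)+\epsilon$. The window $[0,x_0]$ similarly gives $f_0(x_1)\le f_0(x_0)+\epsilon$. So $h(x')-h(x)\le4\epsilon$.

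The interval $[b,b']$ can be cut into at most three pieces, with at most one of each type. Adding their bounds proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:two}]
Consider a box $B=[b,b+r)\times[y_0,y_0+k)$, and let $y_1:=y_0+k$. By (P2), $\sum_Bw=h(b+r)-h(b)$ with $h=\lambda(\cdot,y_1)-\lambda(\cdot,y_0)$. Apply Lemma~\ref{lem:hull} with each of the two bounds in Lemma~\ref{lem:walk}. The first gives at most $CL$ equal terms, and the second gives a geometric series. Hence
\[
\Big|\sum_Bw\Big|\le CL^2|B|\,\|e\|_\infty\qquad\text{and}\qquad\Big|\sum_Bw\Big|\le CL^3|B|^{1/2}\|e\|_S .
\]
Since $v=w+e$, parts (i) and (ii) follow.

For (iii), write $P:=2^p$ and reverse both axes. Then $\Theta$ is generated by the indicators of the boxes $[1,x]\times[1,y]$. Take $\theta=0$, and let $\theta_n(x,y)$ equal $1$ if $xy\le P$ and $-1$ otherwise. A generating box of size $sP$ with $s\ge1$ has at most $P(1+\log s)$ points where $xy\le P$. So the sum of $\theta_n$ over any generating box is at most $2P$. The total mass of $\theta_n^*$ is $\|\theta_n^*\|_\infty$, and hence
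\[
\|\theta_n^*\|_2^2=\ip{\theta_n}{\theta_n^*}\le2P\,\|\theta_n^*\|_\infty .
\]
Let $\psi\in\Theta$ be the sum of the indicators of $[1,2^l]\times[1,2^{p-l}]$ for $0\le l\le p$. Then $\ip{\theta_n^*}{\psi}\ge\ip{\theta_n}{\psi}=(p+1)P$ and $\|\psi\|_2^2\le3(p+1)P$. Thus $\|\theta_n^*\|_2^2\ge(p+1)P/3$, and so $\|\theta_n^*\|_\infty\ge(p+1)/6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

It suffices to treat $d=3$. Indeed, suppose that $\theta_n$ depends only on the first three coordinates. Averaging over the others preserves $\Theta$ and does not increase the criterion, so $\theta_n^*$ is the three-dimensional projection.

We first set up notation that is also used in Appendix~D. Write points as $(x,y,z)$, and relabel the last two coordinates so that each ranges over a set containing $\{-K,\dots,K\}$. Let $\chi(y,z):=I(y=z=0)$ and $\varepsilon_i:=(-1)^i$. For a function $v$, let $\nabla_iv:=v(i,\cdot,\cdot)-v(i-1,\cdot,\cdot)$. For $1\le i\le k$, define the \emph{hole}
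\[
H_i:=\{i\}\times J_i\times J_i,\qquad
J_i:=\begin{cases}\{1,\dots,K\}&i\text{ even},\\ \{-K+1,\dots,0\}&i\text{ odd}.\end{cases}
\]
The masses of $v$ in $H_i$ are the mixed differences of $\nabla_iv$ over the unit cells of the square $\varepsilon_i\{0,\dots,K\}^2$. If $g$ has no mass in $H_i$ and $v=u-g$ with $u\in\Theta$, it follows that
\begin{equation}\label{eq:hole}
\nabla_iv(0,0)\ge\nabla_iv(\varepsilon_iy,0)+\nabla_iv(0,\varepsilon_iz)-\nabla_iv(\varepsilon_iy,\varepsilon_iz),\qquad1\le y,z\le K .
\end{equation}

Now take $K:=\lfloor(N-1)/2\rfloor$ and $k:=\lfloor K^{1/2}/12\rfloor$. For $1\le x\le k$, set
\[
e(x,y,z):=I(\varepsilon_xy>0,\ z=0),\qquad h(x,y,z):=e(x,y,z)+x\,\chi(y,z),
\]
and let both functions vanish for $x>k$. For $i\le k$, the function $\nabla_ih$ equals $I(z=0)$ on $\varepsilon_i\{0,\dots,K\}^2$. So $h$ has no mass in the holes. The indicator of a planar box has total absolute mass at most four, which gives $\sum|m_h|\le12k+4(k+1)\le20k$.

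Let $g$ have as its mass function the negative part of $m_h$, plus enough mass at the top corner to make the total $20k$. Then $g$ and $g+h$ belong to $\Theta$, and $g$ has no mass in the holes. Let $u$ be the projection of $g+e$, and put $v:=u-g$ and $w:=v-e$. Comparison with $g+h$ gives $\|w\|_2^2\le\|h-e\|_2^2\le k^3$.

Average \eqref{eq:hole} over $y$ and $z$. On the right side, $e$ contributes exactly one. The contribution of $w$ consists of three averages, each over at least $K$ points. Therefore
\[
\nabla_iv(0,0)\ge1-3K^{-1/2}\|\nabla_iw\|_2 .
\]
Since $\sum_{i\le k}\|\nabla_iw\|_2\le2k^{1/2}\|w\|_2\le2k^2$, summing over $i$ gives
\[
v(k,0,0)\ge k-6k^2K^{-1/2}\ge k/2 .
\]
Projection onto a cone commutes with positive scaling. The theorem follows with $\theta_0:=g/(20k)$ and $\theta_n:=(g+e)/(20k)$. \qed

\section{Proofs of Corollary~\ref{cor:equiv} and Theorem~\ref{thm:oracle}}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:equiv}]
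Write $\omega:=\omega_n(r_n^{-1/2})$. Let $\bar e$ be the piecewise bilinear interpolant of $\theta_n-\theta_0$ on a uniform mesh of width between $r_n^{-1/2}/2$ and $r_n^{-1/2}$. It vanishes on the axes and is within $\omega$ of $\theta_n-\theta_0$. Its mixed derivative is at most $8r_n\omega=o_P(1)$ in absolute value. By (B), with probability tending to one, $\theta_0+\bar e$ is the distribution function of a finite measure. On that event, Theorem~\ref{thm:two}(i) with $\theta=\theta_0+\bar e$ gives $\|\theta_n^*-\theta_n\|_\infty\le(1+CL^2)\omega$. This is $o_P(r_n^{-1})$ by (A).
\end{proof}

The next lemma converts scan bounds into pointwise bounds. Its proof uses the hyperbolic decomposition of Smolyak (1963).

\begin{lemma}\label{lem:quad}
Let $u,\theta_0\in\Theta$ and $v:=u-\theta_0$. For $t\in\T_\delta$ and $0<A\le|\T|$,
\[
|v(t)|\le CL^{d-1}\big\{\Gamma(t,A)+\|v\|_SA^{-1/2}\big\},
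\]
where $C$ depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
If $A<4^d$, use $|v(t)|\le\|v\|_S$. Otherwise let $p:=\lfloor\log_2(A/4^d)\rfloor$. For an integer interval $I$, let $\psi_I(a)$ be the fraction of its points that are at least $a$. The average of $v$ over a box $\prod_jI_j$ is then $\sum_am_v(a)\prod_j\psi_{I_j}(a_j)$. Its absolute value is at most $\|v\|_S\prod_j|I_j|^{-1/2}$, even if the box extends below the grid.

Let $l_j^*:=\lceil\log_2N_j\rceil$. Put $\psi_{j,l}:=\psi_{(t_j-2^l,\,t_j]}$ for $0\le l\le l_j^*$, and $\psi_{j,l_j^*+1}:=0$. On the grid, the differences $\psi_{j,l}-\psi_{j,l+1}$ are nonnegative, vanish outside $(t_j-2^{l+1},t_j]$, and sum to $I(a\le t_j)$. Hence $v(t)=\sum_\ell D_\ell$, where
\[
D_\ell:=\sum_am_v(a)\prod_j(\psi_{j,\ell_j}-\psi_{j,\ell_j+1})(a_j),\qquad0\le\ell_j\le l_j^* .
\]
Write $|\ell|:=\sum_j\ell_j$. Each value of $|\ell|$ is taken by at most $CL^{d-1}$ indices. Expanding the product gives $|D_\ell|\le2^d2^{-|\ell|/2}\|v\|_S$. So the terms with $|\ell|>p$ contribute at most $CL^{d-1}2^{-p/2}\|v\|_S$.

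The remaining terms together contribute at most the total of $|m_v|$ over the union of the boxes $B_\ell:=\prod_j(t_j-2^{\ell_j+1},t_j]$ with $|\ell|=p$. Fix such an $\ell$. Let $r_j:=\min(2^{\ell_j},N_j-t_j)\ge\delta2^{\ell_j-1}$, and define
\[
\phi(a):=\prod_j\big(\psi_{(t_j,\,t_j+r_j]}-\psi_{(t_j-3\cdot2^{\ell_j},\,t_j-2\cdot2^{\ell_j}]}\big)(a_j).
\]
This function takes values in $[0,1]$ and equals one on $B_\ell$. It is supported on a box that contains $t$ and has at most $4^d2^p\le A$ points. Expanding the product gives $|\ip{m_v}{\phi}|\le C2^{-p/2}\|v\|_S$. Since $m_u\ge0$,
\[
\sum_{B_\ell}|m_v|\le\ip{m_u+m_{\theta_0}}{\phi}\le2\,\Gamma(t,A)+C2^{-p/2}\|v\|_S .
\]
Summing over $|\ell|=p$ completes the proof.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:oracle}]
Lemma~\ref{lem:quad} gives $|v(t)|\le CL^{d-1}(1+\|v\|_S/\sigma)\,\mathcal E(t)$ for all $t\in\T_\delta$. There are at most $N^{2d}$ boxes, so $E\|\xi\|_S\le CL^{1/2}$. For (i), Theorem~\ref{thm:two}(ii) gives $\|\theta_n^*-\theta_0\|_S\le CL^3\sigma\|\xi\|_S$. For (ii), the triangle inequality gives $\|\theta_n^S-\theta_0\|_S\le2\sigma\|\xi\|_S$.
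\end{proof}

\section{Proof of Theorem~\ref{thm:noise}}

We need a bound of the kind behind the adaptation theorem of Fang et al.\ (2021). We include a short proof.

\begin{lemma}\label{lem:width}
Let $d=3$, and let $\theta_0$ be constant on each of $J$ boxes that partition $\T$. There is a random variable $W$ with $EW^2\le CJL^4$ such that $\ip{\xi}{u-\theta_0}\le W\|u-\theta_0\|_2$ for all $u\in\Theta$.
\end{lemma}

\begin{proof}
On one of the boxes, $v:=u-\theta_0$ equals its mean plus $\sum_ac_a\phi_a$. Here $c_a\ge0$, and the $\phi_a$ are the nonconstant indicators of upper orthants of the box, centered and scaled to unit norm. Suppose that two orthants occupy fractions $p_j$ and $p_j'$ of side $j$. Under the uniform distribution on the box, their indicators have covariance
\[
\prod_j\min(p_j,p_j')\Big[1-\prod_j\max(p_j,p_j')\Big]\ge0 .
\]
Divide the orthants into at most $CL^3$ classes, within which each $p_j$ and each $1-p_j$ varies by a factor of at most two. The quantity $1-\prod_jp_j$ lies between $\max_j(1-p_j)$ and three times this maximum. Hence $\ip{\phi_a}{\phi_{a'}}\ge c$ within a class. It follows that $\sum_ac_a\le CL^{3/2}\|v\|_{2}$, with the norm taken over the box.

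Let $\zeta$ be the largest absolute inner product of $\xi$ with any $\phi_a$ or with the normalized constant, over all $J$ boxes. Then $E\zeta^2\le CL$. Summing over the boxes and applying the Cauchy--Schwarz inequality proves the lemma with $W=CJ^{1/2}L^{3/2}\zeta$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:noise}]
Let $k\ge2$ and $K:=2k^2$. Take the grid $\{-k+1,\dots,3k\}\times\{-K,\dots,K\}^2$, and let $\mu:=1/|\T|$. We use the notation of Appendix~B. Let $\theta_0$ have mass $\mu$ at each point of
\[
P:=\{0,\dots,2k\}\times\{-K,-K/2,0,1,K/2+1\}\times\{-K,0,1\}
\]
that lies outside the holes $H_1,\dots,H_k$, and no mass elsewhere. It has density at most one, and is constant on each box of a partition into $15(2k+2)$ boxes. Put
\[
v:=\theta_n^*-\theta_0,\qquad R:=\max_{0\le x\le2k}E|v(x,0,0)| .
\]
All the points in this maximum belong to $\T_{1/4}$.

\emph{Step 1: a perturbation that fits the noise.} On $\{0,\dots,K\}$, let $\alpha(0):=1$ and $\alpha(z):=-1/K$ for $z\ge1$. Define two further functions by $\beta^0(0)=\beta^1(0):=-K$ and
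\[
\beta^0(y):=1,\qquad\beta^1(y):=2I(y\le K/2),\qquad y\ge1 .
\]
For $1\le i\le k$ and $j\in\{0,1\}$, let $\varphi_i^j(\varepsilon_iy,\varepsilon_iz):=\beta^j(y)\alpha(z)$ for $(y,z)\in\{0,\dots,K\}^2\setminus\{(0,0)\}$, and let $\varphi_i^j$ vanish elsewhere. Let $\varphi_i$ be whichever of $\varphi_i^0$ and $\varphi_i^1$ has the larger inner product with $\nabla_i\xi$. Set $\varphi_i:=0$ for other $i$. With $T(x):=\max\{\min(x,2k-x),0\}$, define
\[
h(x,\cdot,\cdot):=\tfrac12(\varphi_x-\varphi_{x+1})+4T(x)\chi .
\]
For any function $f$ on the grid,
\begin{equation}\label{eq:pair}
\ip fh=\tfrac12\sum_{i=1}^k\ip{\varphi_i}{\nabla_if}+4\sum_xT(x)f(x,0,0).
\end{equation}
The two variables $\ip{\varphi_i^j}{\nabla_i\xi}$ are centered and jointly normal, and their difference has variance at least $2K$. Their maximum therefore has mean at least $(K/\pi)^{1/2}$. It follows that
\begin{equation}\label{eq:gain}
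E\ip\xi h\ge k^2/\sqrt{2\pi}.
\end{equation}

\emph{Step 2: the perturbation is feasible.} We have
\[
\nabla_ih=\varphi_i-\tfrac12(\varphi_{i-1}+\varphi_{i+1})+4[T(i)-T(i-1)]\chi .
\]
Thus $|\nabla_ih|\le4$, and $m_h$ is supported on $P$ with $|m_h|\le16$. For $1\le i\le k$, the functions $\varphi_{i\pm1}$ vanish on $\varepsilon_i\{0,\dots,K\}^2$, so $\nabla_ih=\varphi_i+4\chi$ there. The mixed difference of this function over the cell at the origin is at least $4-2-1-2/K\ge0$. Over any other cell it is
\[
[\beta^j(y+1)-\beta^j(y)]\,[\alpha(z+1)-\alpha(z)] .
\]
This is zero if $z\ge1$, and is a product of two nonpositive numbers if $y\ge1$. Hence $m_h\ge0$ in the holes, and $\theta_0+\mu h/16\in\Theta$.

\emph{Step 3: fitting the perturbation forces an error on the line.} Multiply \eqref{eq:hole} by $\beta^j(y)/K$ and sum over $1\le y,z\le K$. For both values of $j$ we have $\sum_{y\ge1}\beta^j(y)=K$. This gives $\ip{\varphi_i}{\nabla_iv}\le K\,\nabla_iv(0,0)$, and these bounds telescope. Since $\sum_xT(x)=k^2$, equation \eqref{eq:pair} yields
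\begin{equation}\label{eq:loss}
E\ip vh\le k^2\,E[v(k,0,0)-v(0,0,0)]+4k^2R\le6k^2R .
\end{equation}

\emph{Step 4: conclusion.} The projection satisfies $\ip{\sigma\xi-v}{\theta-\theta_n^*}\le0$ for every $\theta\in\Theta$. Taking $\theta=\theta_0+\mu h/16$ and using Lemma~\ref{lem:width}, we obtain
\[
\frac\mu{16}\ip{\sigma\xi-v}{h}\le\ip{\sigma\xi-v}{v}\le\sigma W\|v\|_2-\|v\|_2^2\le\frac{\sigma^2W^2}4 .
\]
Take expectations and use \eqref{eq:gain} and \eqref{eq:loss}. This gives
\[
\frac{\sigma k^2}{\sqrt{2\pi}}\le6k^2R+\frac{C\sigma^2kL^4}{\mu}.
\]
Thus there is $c_0>0$ such that $R\ge\sigma/30$ whenever $\sigma\le c_0\mu k/L^4$.

Take $q:=\lceil(c_0\mu k/L^4)^{-2}\rceil$ observations at each grid point, so that $\sigma=q^{-1/2}$ meets this condition. Since $|\T|\asymp k^5$, we have $\sigma\asymp k^{-4}L^{-4}$ and $n=q|\T|\asymp k^{13}L^8$. Hence
\[
R\ge c\,n^{-4/13}L^{-20/13},
\]
and $L\asymp\log n$. This proves the lower bound. The upper bound follows from Theorem~\ref{thm:oracle}(ii), because $\mathcal E(t)\le2n^{-1/3}$.
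\end{proof}

\section*{References}
{\small
\begin{description}
\item Benkeser, D. and van der Laan, M. (2016). The highly adaptive lasso estimator. \emph{IEEE International Conference on Data Science and Advanced Analytics}.
\item Chen, X., Chernozhukov, V., Fern\'andez-Val, I., Kostyshak, S. and Luo, Y. (2021). Shape-enforcing operators for generic point and interval estimators of functions. \emph{J. Mach. Learn. Res.} 22.
\item Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2009). Improving point and interval estimators of monotone functions by rearrangement. \emph{Biometrika} 96.
\item Dabrowska, D. M. (1988). Kaplan--Meier estimate on the plane. \emph{Ann. Statist.} 16.
\item D\"umbgen, L., Rufibach, K. and Wellner, J. A. (2007). Marshall's lemma for convex density estimation. \emph{IMS Lecture Notes Monogr. Ser.} 55.
\item D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29.
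\item Fang, B., Guntuboyina, A. and Sen, B. (2021). Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy--Krause variation. \emph{Ann. Statist.} 49.
\item Frehse, J. (1973). On the regularity of the solution of the biharmonic variational inequality. \emph{Manuscripta Math.} 9.
\item Gao, F. and Wellner, J. A. (2013). Global rates of convergence of the MLE for multivariate interval censoring. \emph{Electron. J. Stat.} 7.
\item Groeneboom, P. (2013). The bivariate current status model. \emph{Electron. J. Stat.} 7.
\item Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.} 29.
\item H\"utter, J.-C., Mao, C., Rigollet, P. and Robeva, E. (2020). Estimation of Monge matrices. \emph{Bernoulli} 26.
\item Marshall, A. W. (1970). Discussion of Barlow and van Zwet's paper. In \emph{Nonparametric Techniques in Statistical Inference}. Cambridge University Press.
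\item Peng, J. (2026). Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358.
\item Pruitt, R. C. (1991). On negative mass assigned by the bivariate Kaplan--Meier estimator. \emph{Ann. Statist.} 19.
\item Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). \emph{Order Restricted Statistical Inference}. Wiley.
\item Schmidt-Hieber, J. and Zamolodtchikov, P. (2024). Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli} 30.
\item Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Dokl. Akad. Nauk SSSR} 148.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Westling, T., van der Laan, M. J. and Carone, M. (2020). Correcting an estimator of a multivariate monotone function with isotonic regression. \emph{Electron. J. Stat.} 14. arXiv:1810.09022.
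\item Yang, F. and Barber, R. F. (2019). Contraction and uniform convergence of isotonic regression. \emph{Electron. J. Stat.} 13.
\end{description}}

\end{document}
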